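\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\pl}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\oO}{\overline\Omega}
\newcommand{\supp}{\operatorname{supp}}

\title{A Short Proof of Maximal Regularity\\ under Strong Boundary Degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H.~Amann proved maximal $L_p$ regularity for parabolic boundary value problems
on bounded domains whose diffusion degenerates strongly, in the normal
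direction, on part of the boundary. His proof rests on the theory of uniformly
regular Riemannian manifolds. We derive the full theorem from the heat equation
on $\R^m$ and the classical theorem for nondegenerate problems on a bounded
domain, by means of one change of variable and a finite partition of unity.
\end{abstract}

\section{Introduction}\label{sec-I}

This paper gives an elementary proof of the main result of Amann~\cite{Ama20}.
We begin with the setting of that result.

Let $\Omega\subset\R^m$, $m\ge1$, be a bounded smooth domain with inner unit
normal~$\nu$. Its boundary is split into disjoint, relatively open and closed
parts $\Gamma\ne\emptyset$, $\Gamma_0$, and~$\Gamma_1$, of which the last two
may be empty. On $M:=\oO\setminus\Gamma$ we study
\begin{equation}\label{I.P}
\pl_tu+\cA u=f,\qquad \cB u=0,\qquad u(0)=u_0,
\end{equation}
for $t\in J:=[0,T]$, where
\begin{equation}\label{I.A}
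\cA u:=-a:\nabla^2u+a_1\cdot\nabla u+a_0u,\qquad
\cB u:=\begin{cases}u&\text{on }\Gamma_0,\\
b\cdot\nabla u+b_0u&\text{on }\Gamma_1.\end{cases}
\end{equation}
All coefficients are real. Nothing is prescribed on~$\Gamma$.

Fix $\ve\in(0,1]$ so small that $(y,q)\mapsto q+y\nu(q)$ is a diffeomorphism
from $[0,\ve]\times\Gamma$ onto a collar of~$\Gamma$ in $\Omega\cup\Gamma$.
We identify the collar with this product, put $S:=(0,\ve]\times\Gamma$, and
extend $\nu$ by $\nu(y,q):=\nu(q)$. Sets such as $\{y\le\delta\}$ are always
subsets of the collar. The rate of degeneration is given by a \emph{strong
singularity function}, that is, by
\begin{equation}\label{I.R}
R\in C^\infty\bigl((0,1],(0,\infty)\bigr),\qquad
\int_0^1\frac{dy}{R(y)}=\infty .
\end{equation}
If $z=(z^2,\dots,z^m)$ are coordinates on an open set $V\subset\Gamma$, then
the vector fields $X_1:=R(y)\pl_y$ and $X_i:=\pl/\pl z^i$, $2\le i\le m$,
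commute. With summation from $1$ to~$m$, we can write
\begin{equation}\label{I.X}
\cA=-\bar a^{ij}X_iX_j+\bar a^iX_i+\bar a^0\quad\text{on }(0,\ve)\times V,
\qquad \bar a^{ij}=\bar a^{ji}.
\end{equation}
(If $m=1$, there are no $z$~variables.) The hypotheses are as follows.
\begin{itemize}
\item[(H1)] $a$, $a_1$, $a_0$ are continuous on~$M$, and $a(x)$ is symmetric
and positive definite for each $x\in M$. The coefficients $b$, $b_0$ are
of class~$C^1$, and $b\cdot\nu$ has no zero on~$\Gamma_1$.
\item[(H2)] There is $\alpha>0$ such that, everywhere on~$S$,
\[
a\xi\cdot\xi\ge\alpha\bigl(R(y)^2\eta^2+|\zeta|^2\bigr)
\quad\text{for }\xi=\eta\nu+\zeta,\ \ \eta\in\R,\ \ \zeta\perp\nu .
\]
\item[(H3)] Each point of~$\Gamma$ has a coordinate neighborhood~$V$ for which
the coefficients in~\eqref{I.X} are bounded and the $\bar a^{ij}$ are uniformly
continuous in $(y,z)$.
\end{itemize}

Let $1<p<\infty$ and $k\in\{0,1,2\}$. The space $W_p^k(S;R)$ is obtained by
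completing the smooth functions with compact support in~$S$ in the norm
\begin{equation}\label{I.N}
\sum_{i=0}^k\Bigl(\int_0^\ve
\bigl\|(R\pl_y)^iu(y,\cdot)\bigr\|_{W_p^{k-i}(\Gamma)}^p\,
\frac{dy}{R(y)}\Bigr)^{1/p}.
\end{equation}
Note that these functions need not vanish at $y=\ve$. A function belongs to
$W_p^k(M;R)$ if it lies in $W_p^k(S;R)$ on~$S$ and in the usual space $W_p^k$
on $\Omega\setminus\{y\le\ve/2\}$; the two norms are added. We set
\[
E_0:=W_p^0(M;R),\qquad E_1:=\{\,u\in W_p^2(M;R)\ ;\ \cB u=0\,\},\qquad
A:=\cA|E_1 ,
\]
and denote the real interpolation space $(E_0,E_1)_{1-1/p,p}$ by $E_{1-1/p}$.

\begin{theorem}[{\cite[Theorem~1.3]{Ama20}}]\label{thm-I}
Assume \eqref{I.R} and {\rm(H1)--(H3)}, and let $0<T<\infty$. Then $E_1$ is
densely injected in~$E_0$, the operator $A\colon E_1\to E_0$ is bounded, and
$u\mapsto\bigl(\pl_tu+Au,\,u(0)\bigr)$ is an isomorphism
\[
L_p(J,E_1)\cap W_p^1(J,E_0)\longrightarrow L_p(J,E_0)\times E_{1-1/p}.
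\]
In other words, $A$ has maximal $L_p$ regularity.
\end{theorem}

The proof is completed in Section~\ref{sec-P}.

\begin{remarks}
(a) Hypotheses (H1)--(H3) follow at once from assumption (1.9)
of~\cite{Ama20}, where (H3) is required for every chart.

(b) No bound on $R$ or its derivatives is needed, and $R$ may be different on
different components of~$\Gamma$. Of the uniform continuity in~(H3) we use only
that $\bar a^{ij}$ has a limit at each point of~$\Gamma$.

(c) Extensions to systems, unbounded domains, and manifolds are also discussed
in~\cite{Ama20}. They are not part of the theorem, and we do not treat them.
Our argument uses the compactness of~$\oO$.
\end{remarks}

\begin{example}
Let $\Gamma$ be the boundary of the unit disc, $z$~the polar angle, and
$\cA=-(R\pl_y)^2-\pl_z^2$ near~$\Gamma$. If $ds=dy/R$, then an arbitrarily
small neighborhood $[0,\delta)\times V$ of a boundary point becomes, after
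removal of~$\Gamma$, a half-infinite strip in the $(s,z)$~plane. There
$\cA=-\Delta$, and \eqref{I.N} is the ordinary Sobolev norm.
\end{example}

The example contains the idea of the proof. We treat each point of~$\Gamma$
like an interior point and freeze the coefficients there. By~(H3), a single
constant coefficient operator on~$\R^m$ approximates~$\cA$ on a whole infinite
strip. Since $\oO$ is compact, finitely many local problems suffice. Hence no
estimate has to be uniform with respect to the charts.

Amann~\cite{Ama20} equips $M$ with a metric having a cylindrical end, shows that
the resulting manifold is uniformly regular, and translates the norms and the
hypotheses into this geometry. He then applies the maximal regularity theorem
for such manifolds; see \cite{Ama17} for the boundaryless case and \cite{Ama16}
for second order boundary value problems. That theory is built on infinite
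atlases with uniform bounds and on the function spaces attached to them. It is
not needed below. We know of no other proof of Theorem~\ref{thm-I} in its full
generality.

The closest other result is due to Krainer~\cite{Kra08}. He compactifies a
manifold with cylindrical ends and gives a short proof of maximal regularity,
for operators of any order, by the cusp pseudodifferential calculus and
$\mathcal R$-boundedness. In the present notation he assumes $R(y)=y^2$,
coefficients that are smooth up to~$\Gamma$, and
$\Gamma_0=\Gamma_1=\emptyset$. Finite atlases of unbounded charts were used by
Grubb~\cite{Gru95} for manifolds with conical ends. For operators that
degenerate in all directions at once we refer to \cite{Ves89,Kim07,FMP11}.

The individual devices of our proof are known. The substitution $ds=dy/R$ is
that of \cite[Lemma~5.1]{Ama20}; its logarithmic case appears in the work of
Fursikov~\cite{Fur69} and Krylov~\cite{Kry99}. Freezing coefficients and
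patching local inverses is the classical method of Agranovich and
Vishik~\cite{AV64} and of \cite[Chapter~IV]{LSU68}. Our contribution is the
observation that this method, applied on the compact set~$\oO$ with cut-off
functions that are independent of~$y$ near~$\Gamma$, already proves the theorem.

Section~\ref{sec-U} states the classical results that we quote, none of which
involves degeneration. Section~\ref{sec-L} constructs the local problems, and
Section~\ref{sec-P} joins them.

\section{Uniformly Parabolic Problems}\label{sec-U}

Let $G$ be $\R^m$ or a bounded smooth domain on which a homogeneous boundary
condition is given. We write $W^k(G):=W_p^k(G)$, and $W_\cB^2(G)$ for the
subspace of $W^2(G)$ defined by the boundary condition, if there is one. In
order to use the same notation for~$M$, we put $W^k(M):=W_p^k(M;R)$ and
$W_\cB^2(M):=E_1$.

For $I:=(0,\tau)$ with $0<\tau\le1$, let $\|\cdot\|_{k,G}$ be the norm of
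$L_p(I,W^k(G))$. We set $\F(G):=L_p(I,W^0(G))$ and
\[
\E(G):=\bigl\{\,v\in L_p(I,W_\cB^2(G))\cap W_p^1(I,W^0(G))\ ;\ v(0)=0\,\bigr\},
\]
with $\|v\|_{\E(G)}:=\|\pl_tv\|_{0,G}+\|v\|_{2,G}$. The spaces $\F(M)$ and
$\E(M)$ are defined in the same way. \emph{Constants denoted by~$c$ never depend
on~$\tau$.}

\begin{theorem}\label{thm-U}
Suppose that one of the following holds.
\begin{itemize}
\item[\rm(a)] $G=\R^m$ and $A_G=-a^{ij}\pl_i\pl_j$, where $[a^{ij}]$ is a
constant, real, symmetric, positive definite matrix.
\item[\rm(b)] $G$ is a bounded smooth domain, and $A_G$ has the form of~$\cA$
in~\eqref{I.A}, with real coefficients in $C(\overline G)$ and with $a$
symmetric and positive definite on~$\overline G$. The boundary condition is
either $v=0$ on all of~$\pl G$, or $b\cdot\nabla v+b_0v=0$ on all of~$\pl G$,
where $b$, $b_0$ are real and~$C^1$, and $b\cdot\nu$ has no zero.
\end{itemize}
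Then $\pl_t+A_G\colon\E(G)\to\F(G)$ is an isomorphism, and its inverse has
norm at most~$c$.
\end{theorem}

\begin{proof}
Fix~$\tau$. After a linear change of variables, (a) is the $L_p$ theory of the
heat equation \cite[Chapter~IV]{LSU68}. Case~(b) is contained in
\cite[Theorem~8.2]{DHP03}; the spectral shift occurring there is removed by an
exponential factor in~$t$. The Lopatinskii--Shapiro condition holds because
the decaying solutions of the frozen half-line problem are multiples of
$e^{-\mu y}$ with $\operatorname{Re}\mu>0$. For the real tangential
frequency~$\xi'$, the boundary symbol takes on $e^{-\mu y}$ the nonzero
value $1$, respectively $i\,b\cdot\xi'-(b\cdot\nu)\mu$.

To see that the bound for $\tau=1$ serves for all $\tau\le1$, extend the
right-hand side by zero, solve on $(0,1)$, and restrict.
\end{proof}

If $v\in\E(G)$, then $\|v\|_{0,G}\le\tau\|\pl_tv\|_{0,G}$, since $v(0)=0$. On the
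Euclidean domain~$G$ we have the standard inequality
$\|w\|_{W^1}\le c\|w\|_{W^0}^{1/2}\|w\|_{W^2}^{1/2}$. Together with the
Cauchy--Schwarz inequality in~$t$, this gives
\begin{equation}\label{U.small}
\|v\|_{1,G}\le c\sqrt\tau\,\|v\|_{\E(G)},\qquad v\in\E(G).
\end{equation}

Finally, we use the trace description of real interpolation spaces
\cite[Section~III.4.10]{Ama95}. If $E_1$ and $E_0$ are any Banach spaces with
$E_1$ densely injected in~$E_0$, then evaluation at either endpoint of a compact
interval~$J$ is a bounded surjection
\begin{equation}\label{U.tr}
L_p(J,E_1)\cap W_p^1(J,E_0)\longrightarrow(E_0,E_1)_{1-1/p,p}.
\end{equation}

\section{Local Models}\label{sec-L}

By a \emph{cut-off} we mean a function $\psi\in C^\infty(\oO)$ such that
$\pl_y\psi=0$ near~$\Gamma$ and $\nabla\psi=0$ near~$\Gamma_1$. Its support is
taken in~$\oO$. Products with~$\psi$ are extended by zero, and so are the values
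of the first order operator $[\cA,\psi]:=\cA\psi-\psi\cA$.

\begin{definition}
Let $U$ be relatively open in~$\oO$. A \emph{model} for~$U$ consists of a
domain~$G$ as in Section~\ref{sec-U}, a second order operator~$A_G$ on~$G$ with
bounded measurable coefficients, and a diffeomorphism identifying $U\cap M$ with
a relatively open subset of~$\overline G$. We require the following for every
cut-off~$\psi$ supported in~$U$.
\begin{itemize}
\item[(M1)] $A_G=\cA$ on $U\cap M$. For all small~$\tau$, the map
$\pl_t+A_G\colon\E(G)\to\F(G)$ is an isomorphism whose inverse has norm at
most~$c$.
\item[(M2)] Multiplication by~$\psi$ is bounded from $W^k(M)$ to $W^k(G)$ and
from $W^k(G)$ to $W^k(M)$ for $k=0,1,2$. It maps each of $W_\cB^2(M)$ and
$W_\cB^2(G)$ into the other.
\item[(M3)] $[\cA,\psi]$ is bounded from $W^1(M)$ to $W^0(G)$ and from $W^1(G)$
to $W^0(M)$.
\end{itemize}
\end{definition}

The degeneration enters only through the next lemma.

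\begin{lemma}\label{lem-deg}
Each $q\in\Gamma$ has a neighborhood $U=[0,\delta)\times V$, with
$\delta\le\ve/2$, that possesses a model with $G=\R^m$.
\end{lemma}

\begin{proof}
(1) \emph{Stretching.} By~\eqref{I.R}, the function
\[
s(y):=-\int_y^\ve\frac{dr}{R(r)}
\]
is a diffeomorphism from $(0,\ve]$ onto $(-\infty,0]$. It satisfies
$R\pl_y=\pl_s$ and $dy/R=ds$. Thus \eqref{I.N} is the usual Sobolev norm on the
half-cylinder $(-\infty,0)\times\Gamma$. Truncation in~$s$ and mollification
show that the completion is the whole Sobolev space:
\begin{equation}\label{L.W}
W_p^k(S;R)=W_p^k\bigl((-\infty,0)\times\Gamma\bigr).
\end{equation}
Take $V\ni q$ as in~(H3) and $\delta\le\ve/2$. We use $(s,z)$ to identify
$U\cap M$ with the open set $(-\infty,s(\delta))\times z(V)\subset\R^m$. Then
$X_i=\pl_i$ for $1\le i\le m$.

A cut-off~$\psi$ supported in~$U$ is independent of~$s$ for large negative~$s$.
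It vanishes for $s\ge s(\delta')$, with some $\delta'<\delta$, and for $z$
outside a compact subset of~$z(V)$. Hence $\psi$ is smooth on~$\R^m$ with
bounded derivatives. Over a compact subset of~$V$, Sobolev norms on~$\Gamma$ are
equivalent to those in the coordinates~$z$. So \eqref{L.W} gives~(M2), since
$U$ does not meet $\Gamma_0\cup\Gamma_1$. It also gives~(M3), because
\[
[\cA,\psi]=-2\bar a^{ij}(\pl_i\psi)\pl_j
-\bar a^{ij}(\pl_i\pl_j\psi)+\bar a^i(\pl_i\psi)
\]
has bounded coefficients that vanish outside $\supp\psi$. All this remains true
if $\delta$ and~$V$ are made smaller.

(2) \emph{Ellipticity.} Let $\nabla$ be the gradient in the original Euclidean
variables. Then $\nabla y=\nu$, and $\nabla z^i\perp\nu$ because $z^i$ is
constant along the normals. Given $\theta\in\R^m$, put
$\zeta:=\sum_{i\ge2}\theta_i\nabla z^i$ and $\xi:=\theta_1R^{-1}\nu+\zeta$.
Comparison of the principal parts in \eqref{I.A} and~\eqref{I.X}, followed
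by~(H2), yields
\[
\bar a^{ij}\theta_i\theta_j=a\xi\cdot\xi\ge\alpha(\theta_1^2+|\zeta|^2).
\]
By~(H3), $\bar a^{ij}$ has a limit $a_q^{ij}$ at $(0,q)$. The vectors
$\nabla z^i(q)$ are linearly independent, so $[a_q^{ij}]$ is positive definite.

(3) \emph{Freezing.} Put $A_q:=-a_q^{ij}\pl_i\pl_j$ on $G=\R^m$, and let $c_q$
be the bound for $(\pl_t+A_q)^{-1}$ from Theorem~\ref{thm-U}(a). Shrink $\delta$
and~$V$ until
\[
\sum_{i,j}|\bar a^{ij}-a_q^{ij}|\le\frac1{4c_q}\quad\text{on }U\cap M .
\]
Let $A_G$ have the coefficients of~$\cA$ on $U\cap M$ and those of~$A_q$ on the
rest of~$\R^m$. By \eqref{U.small}, for small~$\tau$ and $v\in\E(G)$,
\[
\|(A_G-A_q)v\|_{0,G}\le\frac1{4c_q}\|v\|_{2,G}+c\|v\|_{1,G}
\le\frac1{2c_q}\|v\|_{\E(G)} .
\]
A Neumann series now inverts $\pl_t+A_G$, with bound~$2c_q$. This proves~(M1).
\end{proof}

Away from~$\Gamma$, two models are enough.

\begin{lemma}\label{lem-reg}
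Let $0<\delta\le\ve/2$. Then each of the sets
\[
U_0:=\oO\setminus\bigl(\{y\le\delta\}\cup\Gamma_1\bigr),\qquad
U_1:=\oO\setminus\bigl(\{y\le\delta\}\cup\Gamma_0\bigr)
\]
possesses a model.
\end{lemma}

\begin{proof}
Take $G:=\Omega\setminus\{y\le\delta\}$, $A_G:=\cA$, and the identity as
diffeomorphism. Then $G$ is a bounded smooth domain, $\overline G\subset M$, and
$\pl G=\{y=\delta\}\cup\Gamma_0\cup\Gamma_1$. For~$U_0$ we impose the Dirichlet
condition on all of~$\pl G$. For~$U_1$ we keep $\cB v=0$ on~$\Gamma_1$ and
impose the Neumann condition on the remaining components. In both cases (H1) and
Theorem~\ref{thm-U}(b) give~(M1).

Since $R$ is smooth and positive on $[\delta,\ve]$, weighted and unweighted
norms are equivalent on~$G$. This gives (M3) and the bounds in~(M2). A
cut-off~$\psi$ supported in~$U_i$ vanishes near $\pl G\setminus\Gamma_i$.
On~$\Gamma_i$ the model carries the original boundary condition, and
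$\cB(\psi v)=\psi\cB v$ there. So multiplication by~$\psi$ preserves the
boundary conditions in both directions.
\end{proof}

\section{The Degenerate Problem}\label{sec-P}

\begin{lemma}\label{lem-pu}
There are sets $U_0,\dots,U_n$ possessing models, and cut-offs $\psi_j$
supported in~$U_j$, such that $\sum_j\psi_j^2=1$ on~$\oO$.
\end{lemma}

\begin{proof}
Since $\Gamma$ is compact, it is covered by finitely many sets
$U_j=[0,\delta_j)\times V_j$, $2\le j\le n$, from Lemma~\ref{lem-deg}. Choose
$\vartheta_j\in C_c^\infty(V_j)$ without a common zero on~$\Gamma$. Fix
$\delta>0$ with $3\delta<\min_j\delta_j$, and let $U_0$, $U_1$ be the
corresponding sets of Lemma~\ref{lem-reg}.

Let $\chi=\chi(y)$ be smooth, equal to~$1$ for $y\le2\delta$ and to~$0$ for
$y\ge3\delta$, and extended by zero outside the collar. Let
$\omega\in C^\infty(\oO)$ equal $0$ near~$\Gamma_0$ and $1$ near~$\Gamma_1$. Then
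\[
\phi_0:=(1-\chi)(1-\omega),\qquad \phi_1:=(1-\chi)\omega,\qquad
\phi_j:=\chi\vartheta_j\quad(2\le j\le n)
\]
are cut-offs without a common zero, and $\supp\phi_j\subset U_j$. Put
$\psi_j:=\phi_j\big/\bigl(\sum_i\phi_i^2\bigr)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-I}]
Fix the partition of Lemma~\ref{lem-pu}, with models $(G_j,A_j)$, and put
$C_j:=[\cA,\psi_j]$.

(1) \emph{The operator.} The space $E_1$ is closed in $W^2(M)$ by the usual
trace theorem. It is dense in~$E_0$ because it contains $C_c^\infty(\Omega)$.
For $u\in E_1$ we have $u=\sum_j\psi_j(\psi_ju)$, and therefore
\[
Au=\sum_j(\psi_jA_j+C_j)(\psi_ju).
\]
By (M2) and~(M3), $A$ is bounded from $E_1$ to~$E_0$.

Now let $\tau$ be so small that (M1) applies to all the models. Write
$L:=\pl_t+A$ and $L_j:=\pl_t+A_j$. By~(M2), multiplication by~$\psi_j$ maps each
of $\E(M)$ and $\E(G_j)$ into the other. Since $A_j=\cA$ on $U_j\cap M$,
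\begin{align}
L(\psi_jv)&=\psi_jL_jv+C_jv,& v&\in\E(G_j),\label{P.1}\\
L_j(\psi_ju)&=\psi_jLu+C_ju,& u&\in\E(M).\label{P.2}
\end{align}
Moreover, (M1) and~\eqref{U.small} give
\begin{equation}\label{P.3}
\|L_j^{-1}g\|_{1,G_j}\le c\sqrt\tau\,\|g\|_{0,G_j},\qquad g\in\F(G_j).
\end{equation}

(2) \emph{Existence for small~$\tau$.} For $f\in\F(M)$ set
\[
v_j:=L_j^{-1}(\psi_jf),\qquad Qf:=\sum_j\psi_jv_j\in\E(M).
\]
From \eqref{P.1} and $\sum_j\psi_j^2=1$ we get $LQf=f+\sum_jC_jv_j$. Hence
(M3), \eqref{P.3}, and~(M2) yield
\[
\|LQf-f\|_{0,M}\le c\sum_j\|v_j\|_{1,G_j}\le c\sqrt\tau\,\|f\|_{0,M}.
\]
For small~$\tau$ the operator $LQ$ is thus invertible on~$\F(M)$, and
$L\colon\E(M)\to\F(M)$ is surjective.

(3) \emph{Uniqueness for small~$\tau$.} Let $u\in\E(M)$ and $Lu=0$. Then
$\psi_ju=L_j^{-1}C_ju$ by~\eqref{P.2}. Using $u=\sum_j\psi_j(\psi_ju)$ with
(M2), then \eqref{P.3}, and then~(M3), we obtain
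\[
\|u\|_{1,M}\le c\sum_j\|\psi_ju\|_{1,G_j}
\le c\sqrt\tau\sum_j\|C_ju\|_{0,G_j}\le c\sqrt\tau\,\|u\|_{1,M}.
\]
So $u=0$ if $\tau$ is small.

(4) \emph{Initial values and arbitrary~$T$.} Choose an integer~$N$ so large that
$L\colon\E(M)\to\F(M)$ is bijective for $\tau:=T/N$. Let $f\in L_p(J,E_0)$ and
$u_0\in E_{1-1/p}$. By~\eqref{U.tr} there is
$w\in L_p(I,E_1)\cap W_p^1(I,E_0)$ with $w(0)=u_0$. Then
\[
u:=w+L^{-1}(f-\pl_tw-Aw)
\]
is the unique solution of~\eqref{I.P} on $[0,\tau]$ in this class. Again
by~\eqref{U.tr}, $u(\tau)\in E_{1-1/p}$. As $A$ is independent of~$t$, the
construction can be repeated on $[\tau,2\tau],\dots,[T-\tau,T]$. The pieces
agree at the junctions. They therefore form a solution in
$L_p(J,E_1)\cap W_p^1(J,E_0)$, which is unique since it is unique on each
successive interval.

Thus the map in the theorem is bijective. It is bounded by step~(1)
and~\eqref{U.tr}, and its inverse is bounded by the open mapping theorem.
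\end{proof}

\end{document}
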